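\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{rem}[thm]{REMARK}

\newenvironment{pf}{\noindent{\bf Proof.} \rm}{\hfill$\square$\bigskip}

\def\cf{\mathop{\rm cf}\nolimits}
\def\Lim{\mathop{\rm lim}\nolimits}
\def\Col{\mathop{\rm Col}\nolimits}
\def\HH{{\rm H}}
\def\A{{\mathbf A}}
\def\Z{{\mathbb Z}}
\def\Pw{{\mathcal P}}
\def\dd{{\mathfrak d}}

\begin{document}

\title{Derived limits of the systems $\A_{\kappa,\lambda}$ in high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse systems $\A_{\kappa,\lambda}[H]$ of Bergfalk and
Lambie-Hanson. It has been conjectured that
$\Lim^m\A_{\aleph_n,\lambda}[H]=0$ whenever $2^{\aleph_n}<\aleph_m$. We prove
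this for $m\geq n+5$ under the Singular Cardinals Hypothesis, and in ZFC for
all large $m$ when $\lambda<\aleph_{\aleph_\omega}$. In the lowest degree
$m=n+2$ the statement can fail, for all $n$ at once, if a supercompact
cardinal is consistent.
\end{abstract}

\section{Introduction}
For infinite cardinals $\kappa$ and $\lambda$, let $I_{\kappa,\lambda}$ be the
set of subsets of $\kappa\times\lambda$ which meet each column
$\{i\}\times\lambda$ in a finite set. Given an abelian group $H$, the groups
$\bigoplus_aH$, for $a\in I_{\kappa,\lambda}$, and the projections between
them form an inverse system $\A_{\kappa,\lambda}[H]$. The case
$\kappa=\lambda=\omega$ comes from the additivity problem for strong homology
\cite{MP}. The general case is studied in \cite{BL2}, where
$\Lim^m\A_{\kappa,\lambda}[H]$, for $H$ free, is identified with
${\rm Ext}^m(\prod_\kappa\bigoplus_\lambda\Z,H)$ in condensed abelian groups.
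We look for a range of degrees, independent of $\lambda$, in which these
groups vanish.

If $\lambda\leq2^{\aleph_n}$, then a theorem of Goblot \cite{G,VV} gives
\begin{equation}\label{conj}
2^{\aleph_n}<\aleph_m\quad\Longrightarrow\quad
\Lim^m\A_{\aleph_n,\lambda}[H]=0\ \mbox{ for all } H.
\end{equation}
Basak, Casarosa, Lambie-Hanson, Marun, Veli\v ckovi\'c and Vignati have proved
a vanishing theorem which leaves a gap of one cardinal
\cite[Corollary 2.9]{B}, and they conjecture that (\ref{conj}) holds for every
$\lambda$ \cite[Question 5.1]{B}. Note that the hypothesis of (\ref{conj})
forces $m\geq n+2$.

We prove (\ref{conj}) in each of the following cases (see Corollary
\ref{main}):
\begin{itemize}
\item[(a)] $m\geq n+5$ and the Singular Cardinals Hypothesis (SCH) holds;
\item[(b)] $m\geq j+8$ and $\lambda<\aleph_{\omega_{j+1}}$, for some
$j\geq n$;
\item[(c)] $0^\#$ does not exist.
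\end{itemize}
All three follow from Theorem \ref{vanish}, in which the bound is given by a
dominating number instead of $2^{\aleph_n}$. Some restriction on $m$ is needed
in (a): starting with a supercompact cardinal, we obtain a model of GCH in
which (\ref{conj}) fails for $m=n+2$ and every $n$ (see Theorem \ref{model}).
We do not decide whether (\ref{conj}) can fail for $m=n+3$ or $m=n+4$, nor
whether SCH can be dropped from (a).

The combinatorics involved has appeared before in other contexts. Our
decompositions of $[\lambda]^{\leq\kappa}$ are close to the weak
Freese-Nation property \cite{FKS}. Fuchino and Soukup \cite{FS} showed that,
under GCH, this property of $[\lambda]^{\aleph_0}$ follows from weak square
principles and is refuted by Chang's Conjecture at $\aleph_\omega$. To do
without squares we adapt the club guessing argument by which Shelah finds
good points in scales \cite{S1,AM}; compare the sparse families of \cite{KMS}.

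\section{Cohomology of ideals}
This section contains the homological algebra that we use. An {\it ideal} is a
non-empty set of sets which is closed under subsets and finite unions. We write
$\langle F\rangle$ for the ideal generated by a family $F$, and $\cf I$ for the
least size of a cofinal subset of $(I,\subseteq)$. The {\it trace} of $I$ on a
set $b$ is the ideal $I|b=\{a\cap b: a\in I\}$.

Fix an abelian group $H$. Any family of sets $P$ is a small category under
inclusion, and $a\mapsto\bigoplus_aH$ is a contravariant functor on it. Its
derived limits $\HH^*(P)=\HH^*(P,H)$ are the cohomology groups of the complex
$$C^m(P)=\prod_{a_0\subseteq\cdots\subseteq a_m}\ \bigoplus_{a_0}H,$$
with coboundary
$$(dc)(a_0,\dots,a_{m+1})=c(a_1,\dots,a_{m+1})|_{a_0}
+\sum_{j=1}^{m+1}(-1)^jc(a_0,\dots,\widehat{a_j},\dots,a_{m+1}).$$
In particular $\Lim^m\A_{\kappa,\lambda}[H]=\HH^m(I_{\kappa,\lambda})$. For
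$P\subseteq P'$ the restriction $C^*(P')\to C^*(P)$ is onto. Hence a cocycle on
$P$ extends to a cocycle on $P'$ if and only if its class is in the image of
$\HH^*(P')$.

The following facts are well known; see \cite{M} for the first one and
\cite{G}, \cite[Theorem 2.4]{VV} for the second, which uses that the
transition maps are onto.

\begin{lem}\label{goblot}
Let $I$ be an ideal. If $P$ is cofinal in $I$, then $\HH^*(I)\to\HH^*(P)$ is
an isomorphism. If $\cf I\leq\aleph_k$, then $\HH^m(I)=0$ for $m>k$.
\end{lem}

The next lemma is an instance of the invariance of the cohomology of small
categories under adjoint pairs \cite[Proposition 2.3]{PR}. We give the
homotopy, since we need the isomorphism to be induced by restriction.

\begin{lem}\label{split}
Let $I$ be an ideal of subsets of $X$ and let $b\subseteq X$. Restriction
gives an isomorphism
$$\HH^*(I)\simeq\HH^*(I|b)\oplus\HH^*(I|(X\setminus b)).$$
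Consequently, for $I'=\langle I\cup\{b\}\rangle$ and $m\geq1$, there is an
exact sequence
\begin{equation}\label{step}
0\to\HH^m(I')\to\HH^m(I)\to\HH^m(I|b)\to0.
\end{equation}
\end{lem}

\begin{pf}
The complex $C^*(I)$ is the direct sum of the subcomplexes $C^*_b$ and
$C^*_{X\setminus b}$ of cochains whose values are supported in $b$ and in
$X\setminus b$. The map $r(a)=a\cap b$ is right adjoint to the inclusion
$i:I|b\to I$. We have maps of complexes $i^*:C^*_b\to C^*(I|b)$ and
$r^*:C^*(I|b)\to C^*_b$ with $i^*r^*=id$, and the operator
$$(hc)(a_0,\dots,a_{m-1})=\sum_{j=0}^{m-1}(-1)^j
c(ra_0,\dots,ra_j,a_j,\dots,a_{m-1})$$
on $C^*_b$ satisfies $dh+hd=id-r^*i^*$. The same applies to $X\setminus b$,
and the first assertion follows. Now apply it to both $I$ and $I'$. They have
the same trace on $X\setminus b$, while $I'|b$ is the power set $\Pw(b)$, which
has no cohomology in positive degrees.
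\end{pf}

We pass from one generator to many as in Auslander's lemma on filtered modules.

\begin{prop}\label{transf}
Let $I$ be generated by an ideal $I_0$ and a sequence
$(b_\alpha)_{\alpha<\gamma}$, and put
$I_\alpha=\langle I_0\cup\{b_\beta:\beta<\alpha\}\rangle$. Let $m\geq1$ and
assume that $\HH^m(I_\alpha|b_\alpha)=0$ for all $\alpha<\gamma$. Then
$\HH^m(I)\to\HH^m(I_0)$ is onto and $\HH^{m+1}(I)\to\HH^{m+1}(I_0)$ is
injective.
\end{prop}

\begin{pf}
By (\ref{step}), every $m$-cocycle on $I_\alpha$ extends to a cocycle on
$I_{\alpha+1}$. Taking unions at limit ordinals, we get the first assertion.

Let $c$ be an $(m+1)$-cocycle on $I$ which has a primitive $u_0$ on $I_0$. We
construct primitives $u_\alpha$ of $c$ on $I_\alpha$, each extending the
previous ones. At limits we take unions. Given $u_\alpha$, the sequence
(\ref{step}) in degree $m+1$ shows that $c$ has some primitive $v$ on
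$I_{\alpha+1}$. The $m$-cocycle $u_\alpha-v$ on $I_\alpha$ extends to a cocycle
$z$ on $I_{\alpha+1}$, and we put $u_{\alpha+1}=v+z$.
\end{pf}

\section{Shellable ideals}
Let $\theta$ be a regular uncountable cardinal. We call an ideal
{\it $\theta$-shellable} if it is generated by a sequence
$(b_\alpha)_{\alpha<\gamma}$ such that
$$\cf\big(\langle b_\beta:\beta<\alpha\rangle|b_\alpha\big)<\theta
\qquad\mbox{for all }\alpha<\gamma.$$
For instance, an ideal of cofinality at most $\theta$ is $\theta$-shellable,
and so is an ideal all of whose members have fewer than $\theta$ subsets.

\begin{lem}\label{shell}
If $k\geq1$ and $I$ is $\aleph_k$-shellable, then $\HH^m(I)=0$ for $m>k$.
\end{lem}

\begin{pf}
The traces in the definition have cofinality at most $\aleph_{k-1}$, so their
cohomology in degree $m-1$ vanishes by Lemma \ref{goblot}. Apply Proposition
\ref{transf} with $I_0=\{\emptyset\}$.
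\end{pf}

\begin{lem}\label{concat}
Let $(J_\alpha)_{\alpha<\gamma}$ be $\theta$-shellable ideals, and let
$J_{<\alpha}$ be the ideal generated by the $J_\beta$ with $\beta<\alpha$. If
$\cf(J_{<\alpha}|x)<\theta$ for all $\alpha<\gamma$ and $x\in J_\alpha$, then
$J_{<\gamma}$ is $\theta$-shellable.
\end{lem}

\begin{pf}
Concatenate sequences which witness that the $J_\alpha$ are shellable. If $b$
is a term of the $\alpha$-th sequence, the trace of its predecessors on $b$ is
generated by $J_{<\alpha}|b$ and by the trace of its predecessors in that
sequence. Both ideals have cofinality less than $\theta$.
\end{pf}

Put $\dd_\kappa=\cf I_{\kappa,\kappa}$. One has
$\kappa<\dd_\kappa\leq2^\kappa$, and $\dd_\omega$ is the dominating number
$\dd$. Let $\pi:\kappa\times\lambda\to\lambda$ be the projection. It maps
$I_{\kappa,\lambda}$ onto the ideal $[\lambda]^{\leq\kappa}$, and we reduce
the problem to the latter.

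\begin{lem}\label{base}
If $\dd_\kappa\leq\theta$ and $[\lambda]^{\leq\kappa}$ is $\theta$-shellable,
then so is $I_{\kappa,\lambda}$.
\end{lem}

\begin{pf}
Let $(b_\alpha)$ witness the hypothesis. The ideals
$J_\alpha=I_{\kappa,\lambda}|(\kappa\times b_\alpha)$ generate
$I_{\kappa,\lambda}$, and they are shellable because
$\cf J_\alpha\leq\dd_\kappa$. A member $a$ of $I_{\kappa,\lambda}$ lies in
$J_{<\alpha}$ exactly when $\pi(a)\in\langle b_\beta:\beta<\alpha\rangle$. So,
for $x\in J_\alpha$, the sets $x\cap(\kappa\times e)$ are cofinal in
$J_{<\alpha}|x$ when $e$ runs over a cofinal subset of
$\langle b_\beta:\beta<\alpha\rangle|b_\alpha$. Now use Lemma \ref{concat}.
\end{pf}

\begin{lem}\label{regular}
Let $\theta>\kappa$ and $\cf\mu>\kappa$. If $[\rho]^{\leq\kappa}$ is
$\theta$-shellable for all cardinals $\rho<\mu$, then so is
$[\mu]^{\leq\kappa}$.
\end{lem}

\begin{pf}
The ideals $J_\alpha=[\alpha]^{\leq\kappa}$, for $\alpha<\mu$, are shellable
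and their union is $[\mu]^{\leq\kappa}$. The trace $J_{<\alpha}|x$ is generated
by initial segments of $x$, and there are at most $\kappa$ of these. Apply
Lemma \ref{concat}.
\end{pf}

\section{The vanishing theorem}
Throughout this section $\kappa=\aleph_n$ and $2^\kappa<\aleph_\omega$. We need
a substitute for Lemma \ref{regular} at cardinals $\mu$ with
$\cf\mu\leq\kappa<\mu$. Fix such a $\mu$, so that $\mu\geq\aleph_\omega$, and
an increasing sequence $(\mu_i)_{i<\cf\mu}$ of infinite cardinals with supremum
$\mu$. As usual $\mu^{+\gamma}$ is the $\gamma$-th successor of $\mu$.

\begin{lem}\label{cover}
Let $\kappa\leq\sigma<\mu$, and let $\rho$ be a cardinal with
$\mu\leq\rho<\mu^{+\sigma^+}$. There is a family
${\mathcal C}_\rho\subseteq[\rho]^{<\mu}$ of size at most $\rho$ such that
every subset of $\rho$ of size less than $\mu$ is covered by at most $\sigma$
members of ${\mathcal C}_\rho$.
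\end{lem}

\begin{pf}
Put ${\mathcal C}_\mu=\{\mu_i:i<\cf\mu\}$. If $\rho=\rho_0^+$, the subsets in
question are bounded in $\rho$, and it suffices to take a copy of
${\mathcal C}_{\rho_0}$ on each ordinal in $[\rho_0,\rho)$. If $\rho>\mu$ is a
limit cardinal, then $\cf\rho\leq\sigma$, and we take the union of the previous
families.
\end{pf}

We use Shelah's club guessing theorem \cite{S1,AM} in the following form.
For every infinite cardinal $\sigma$ there are sets $C_\eta$, indexed by the
ordinals $\eta<\sigma^{+3}$ of cofinality $\sigma^+$, such that $C_\eta$ is a
club in $\eta$ of order type $\sigma^+$ and every club in $\sigma^{+3}$
contains some $C_\eta$.

\begin{prop}\label{singular}
Let $\sigma\geq\kappa$ and $\sigma^{+4}\leq\theta<\aleph_\omega$, and assume
that $\mu^\kappa<\mu^{+\sigma^+}$. If $[\rho]^{\leq\kappa}$ is
$\theta$-shellable for all $\rho<\mu$, then so is $[\mu]^{\leq\kappa}$.
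\end{prop}

\begin{pf}
For $F\subseteq[\mu]^{<\mu}$ let $J(F)$ be the ideal generated by the ideals
$[b]^{\leq\kappa}$ with $b\in F$. Call $F$ {\it good} if $J(F)$ is
$\theta$-shellable and $\cf(J(F)|x)<\theta$ for all $x\in[\mu]^{\leq\kappa}$.
We prove, by induction on the cardinal $\rho$ with
$\mu\leq\rho\leq\mu^\kappa$, that every $F\subseteq[\mu]^{<\mu}$ of size at
most $\rho$ is contained in a good family of size at most $\rho$. The
proposition follows by taking $F=[\mu]^{\leq\kappa}$.

Let $\rho=\mu$. Write $F$ as an increasing union of families $F_i$, for
$i<\cf\mu$, where $F_i$ and all its members have size at most $\mu_i$. Add the
sets $b_i=\bigcup F_i$ to $F$. The resulting ideal is the union of the
shellable ideals $[b_i]^{\leq\kappa}$. There are at most $\kappa$ of them, so
the enlarged family is good by Lemma \ref{concat}.

Let $\rho>\mu$ and $\nu=\cf\rho$. By the inductive hypothesis we can choose
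recursively an increasing sequence $(F_\alpha)_{\alpha<\nu}$ of non-empty good
families of size less than $\rho$ whose union contains $F$. For
$x\in[\mu]^{\leq\kappa}$ write $T_\alpha=J(F_\alpha)|x$. By Lemma
\ref{concat}, the union of the $F_\alpha$ is good provided that, for every $x$,
\begin{equation}\label{goal}
\cf\Big(\bigcup_{\alpha<\delta}T_\alpha\Big)<\theta
\qquad\mbox{for } 0<\delta\leq\nu.
\end{equation}
Since $\theta$ is regular, this holds whenever $\cf\delta<\theta$. If $\rho$ is
a limit cardinal, then $\nu\leq\sigma$ and we are done.

Suppose now that $\nu=\rho=\rho_0^+$. In this case we choose the $F_\alpha$
with more care. As soon as $F_\beta$ is chosen, enumerate it as
$\{a_{\beta,\zeta}:\zeta<\rho_0\}$. Put
$\Sigma={\mathcal C}_{\rho_0}\times\cf\mu$, and for $s=(c,i)\in\Sigma$ and
$D\subseteq\rho$ put
$$b_{D,s}=\bigcup\{a_{\beta,\zeta}:\ \beta\in D,\ \zeta\in c,\
|a_{\beta,\zeta}|\leq\mu_i\}.$$
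This set has size less than $\mu$ if $D$ has. For each $\alpha<\rho$ of
cofinality $\sigma^{+3}$ fix a club $E_\alpha$ in $\alpha$ of order type
$\sigma^{+3}$, and require that
\begin{equation}\label{diag}
b_{E_\alpha,s}\in F_\alpha\qquad\mbox{for all }s\in\Sigma.
\end{equation}
This is possible since $|\Sigma|\leq\rho_0$. Fix $x$, and let $T(D)$ be the
ideal generated by the sets $x\cap b_{D,s}$, for $s\in\Sigma$. By
(\ref{diag}), we have $T(D)\subseteq T_\alpha$ whenever $D\subseteq E_\alpha$.

We claim that every $D\subseteq\rho$ of order type $\sigma^+$ has an element
$\gamma$ with
\begin{equation}\label{stab}
T_\beta\subseteq T(D\cap\gamma)\qquad\mbox{for all }\beta\in D.
\end{equation}
Indeed, $x$ has at most $2^\kappa$ subsets. So there is $Z\subseteq\rho_0$, of
size at most $2^\kappa\cdot\sigma^+<\mu$, such that for all $\beta\in D$ and
$a\in F_\beta$ one has $x\cap a=x\cap a_{\beta,\zeta}$ for some $\zeta\in Z$.
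By Lemma \ref{cover} there is $\Sigma_0\subseteq\Sigma$, of size at most
$\sigma$, such that each of these sets $x\cap a$ lies in some $b_{D,s}$ with
$s\in\Sigma_0$. As $|x|\leq\sigma$ and $|\Sigma_0|\leq\sigma$, a large enough
$\gamma\in D$ satisfies $x\cap b_{D,s}=x\cap b_{D\cap\gamma,s}$ for all
$s\in\Sigma_0$. This proves the claim.

Let $\delta\leq\rho$ have cofinality at least $\theta$. To obtain (\ref{goal})
it suffices to show that $(T_\alpha)_{\alpha<\delta}$ is eventually constant.
Suppose it is not. We construct a strictly increasing continuous function
$f:\sigma^{+3}\to\delta$ such that for every $\xi$
\begin{itemize}
\item[(i)] $T_{f(\xi+1)}\neq T_{f(\xi)}$;
\item[(ii)] for every $\eta$, if $T(f[C_\eta\cap\xi])$ is contained in some
$T_\alpha$ with $\alpha<\delta$, then it is contained in $T_{f(\xi+1)}$.
\end{itemize}
Since $\cf\delta>\sigma^{+3}$, the construction can be carried out and the
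supremum $\alpha$ of the range of $f$ is less than $\delta$. We have
$\cf\alpha=\sigma^{+3}$, and $f^{-1}[E_\alpha]$ is a club in $\sigma^{+3}$, so
it contains some $C_\eta$. Apply the claim to $D=f[C_\eta]$ and write
$\gamma=f(\xi)$. The set $D\cap\gamma=f[C_\eta\cap\xi]$ lies in $E_\alpha$.
Hence $T(D\cap\gamma)\subseteq T_\alpha$, and (ii) gives
$T(D\cap\gamma)\subseteq T_{f(\xi+1)}$. Take $\xi'\in C_\eta$ with
$\xi'\geq\xi+2$. By (\ref{stab}),
$$T_{f(\xi+2)}\subseteq T_{f(\xi')}\subseteq T(D\cap\gamma)\subseteq
T_{f(\xi+1)},$$
which contradicts (i).
\end{pf}

A square sequence allows a smaller $\theta$. Recall that, for singular $\mu$,
the principle $\square_\mu$ provides a club $E_\alpha$ of order type less than
$\mu$ in each limit ordinal $\alpha<\mu^+$, such that
$E_\gamma=E_\alpha\cap\gamma$ at every limit point $\gamma<\alpha$ of
$E_\alpha$.

\begin{prop}\label{square}
Let $\theta>\kappa$, and assume that $\mu^\kappa=\mu^+$ and that $\square_\mu$
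holds. If $[\rho]^{\leq\kappa}$ is $\theta$-shellable for all $\rho<\mu$, then
so is $[\mu]^{\leq\kappa}$.
\end{prop}

\begin{pf}
We keep the notation of the preceding proof, in which the case $\rho=\mu$ used
only that $\theta>\kappa$. Construct $(F_\alpha)_{\alpha<\mu^+}$ as there, with
$F=[\mu]^{\leq\kappa}$ and $\rho_0=\mu$, but impose (\ref{diag}) for all the
clubs $E_\alpha$ of the square sequence. By Lemma \ref{concat} it is enough to
check (\ref{goal}) for $\delta<\mu^+$ with $\cf\delta\geq\theta$. Now
$|\Sigma|\leq\kappa$, and for $\beta\in E_\delta$ every member of $F_\beta$
lies in some $b_{E_\delta,s}$. A large enough limit point $\gamma<\delta$ of
$E_\delta$ satisfies
$$x\cap b_{E_\delta,s}=x\cap b_{E_\delta\cap\gamma,s}=x\cap b_{E_\gamma,s}
\in T_\gamma$$
for all $s\in\Sigma$. Therefore $\bigcup_{\alpha<\delta}T_\alpha=T_\gamma$.
\end{pf}

\begin{thm}\label{vanish}
Let $\kappa=\aleph_n$, and assume that $2^\kappa<\aleph_\omega$ and
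$\dd_\kappa<\aleph_m$. Let $\Lambda$ be the set of cardinals $\mu\leq\lambda$
with $\cf\mu\leq\kappa<\mu$. Then
$$\Lim^m\A_{\kappa,\lambda}[H]=0$$
for every abelian group $H$, in each of the following cases:
\begin{itemize}
\item[(1)] for some $j$ with $n\leq j\leq m-5$, one has
$\mu^\kappa<\mu^{+\omega_{j+1}}$ for all $\mu\in\Lambda$;
\item[(2)] $\mu^\kappa=\mu^+$ and $\square_\mu$ holds for all $\mu\in\Lambda$.
\end{itemize}
\end{thm}

\begin{pf}
Put $\theta=\aleph_{m-1}$, so that $\kappa<\dd_\kappa\leq\theta$. We show by
induction that $[\mu]^{\leq\kappa}$ is $\theta$-shellable for every cardinal
$\mu\leq\lambda$. For $\mu\leq\kappa$ this ideal has one generator. For
$\cf\mu>\kappa$ use Lemma \ref{regular}. For $\mu\in\Lambda$ use Proposition
\ref{singular} with $\sigma=\aleph_j$ in case (1), and Proposition
\ref{square} in case (2). The result follows from Lemmas \ref{base} and
\ref{shell}.
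\end{pf}

\begin{cor}\label{main}
Assume that $2^{\aleph_n}<\aleph_m$. Then $\Lim^m\A_{\aleph_n,\lambda}[H]=0$ for
every abelian group $H$, in each of the following cases:
\begin{itemize}
\item[(a)] $m\geq n+5$ and SCH holds;
\item[(b)] $m\geq j+8$ and $\lambda<\aleph_{\omega_{j+1}}$, for some
$j\geq n$;
\item[(c)] $0^\#$ does not exist.
\end{itemize}
\end{cor}

\begin{pf}
Let $\kappa=\aleph_n$. Under SCH one has $\mu^\kappa=\mu^+$ for all
$\mu\in\Lambda$, because $2^\kappa<\mu$ \cite[Theorem 5.22]{J}. So (a) follows
from case (1) of the theorem with $j=n$. If $0^\#$ does not exist, Jensen's
covering theorem gives SCH and $\square_\mu$ for all singular $\mu$, so (c)
follows from case (2).

For (b) we use Shelah's bound \cite{S1,AM}: if $\delta<\aleph_\delta$ is a limit
ordinal, then $\cf[\aleph_\delta]^{\leq|\delta|}<\aleph_{|\delta|^{+4}}$. Choose
a limit ordinal $\delta$ with $|\delta|=\aleph_j$ and
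$\lambda\leq\aleph_\delta$. Since
$\aleph_j^\kappa=\aleph_j\cdot2^\kappa<\aleph_\omega$, every $\mu\in\Lambda$
satisfies
$$\mu^\kappa\leq\cf[\aleph_\delta]^{\leq\aleph_j}\cdot\aleph_j^\kappa
<\aleph_{\omega_{j+4}}=\mu^{+\omega_{j+4}}.$$
Thus case (1) applies with $j+3$ in place of $j$.
\end{pf}

\begin{rem} \rm
If $\lambda<\aleph_\omega$, then $\Lambda$ is empty and condition (2) of Theorem
\ref{vanish} holds trivially. For $\kappa=\omega$ the bound given by the theorem
cannot be lowered. Indeed, if $\dd=\aleph_k$ then
$\Lim^k\A_{\omega,\omega}[H]\neq0$ for $H$ free of rank $\aleph_k$ \cite{CL},
and by Lemma \ref{split} this group is a summand of
$\Lim^k\A_{\omega,\lambda}[H]$. For example, suppose that
$2^{\aleph_0}<\aleph_\omega$ and $\dd=\aleph_k$ with $k\geq7$. Then, for every
infinite $\lambda<\aleph_{\omega_1}$, the number $k$ is the largest degree in
which some $\A_{\omega,\lambda}[H]$ has a non-zero derived limit.
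\end{rem}

\section{The lowest degree}
We now show that Corollary \ref{main}(a) does not extend to $m=n+2$. Until
further notice $H$ is non-zero and countable. Let $S_j$ be the set of ordinals
below $\omega_{j+1}$ of cofinality $\omega_j$. The first lemma is the usual
way of raising the degree by means of a diamond sequence; compare
\cite{BL1,VV,BC}.

\begin{lem}\label{up}
Let $\nu$ be regular and uncountable, and assume $\diamondsuit(S)$ for some
$S\subseteq\nu$. Let $P$ be the union of a continuous increasing sequence
$(P_\alpha)_{\alpha<\nu}$, where each $P_\alpha$ consists of fewer than $\nu$
sets of size at most $\nu$. Let $m\geq0$ and suppose that
\begin{itemize}
\item[(1)] $\HH^{m+1}(P_\beta)\to\HH^{m+1}(P_\alpha)$ is onto for all
$\alpha<\beta<\nu$;
\item[(2)] for each $\delta\in S$ there is $\beta>\delta$ such that
$\HH^m(P_\beta)\to\HH^m(P_\delta)$ is not onto.
\end{itemize}
Then $\HH^{m+1}(P)\neq0$.
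\end{lem}

\begin{pf}
Choose a club $C$ in $\nu$ such that, for $\delta\in S\cap C$, the next point
$\delta'$ of $C$ can serve as $\beta$ in (2). Cochains take their values in a
set of size at most $\nu$. So $\diamondsuit(S)$ provides cochains
$u_\delta\in C^m(P_\delta)$, for $\delta\in S$, such that every $u\in C^m(P)$
restricts to $u_\delta$ for stationarily many $\delta$.

We define compatible $(m+1)$-cocycles $c_\delta$ on $P_\delta$, for
$\delta\in C$, starting with $0$ and taking unions at limits. Given $c_\delta$,
use (1) to extend it to a cocycle $c'$ on $P_{\delta'}$. We put
$c_{\delta'}=c'$, unless $\delta\in S$ and $u_\delta$ extends to a primitive $v$
of $c'$. In that case take an $m$-cocycle $z$ on $P_\delta$ which does not
extend to a cocycle on $P_{\delta'}$. Let $\tilde z$ be its extension by zero,
and put $c_{\delta'}=c'+d\tilde z$. Then $u_\delta$ does not extend to a
primitive $w$ of $c_{\delta'}$, for otherwise $v+\tilde z-w$ would be a cocycle
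extending $z$.

A primitive of the union of the $c_\delta$ would restrict to $u_\delta$ for some
$\delta\in S\cap C$, and this has been excluded.
\end{pf}

Condition (2) will always be checked in the same way. Let $I\subseteq I'$ be
ideals and $b\in I'$. The map $\HH^m(I)\to\HH^m(I|b)$ is onto by Lemma
\ref{split}, and its composite with $\HH^m(I')\to\HH^m(I)$ factors through
$\HH^m(\Pw(b))$. Hence
\begin{equation}\label{test}
\HH^m(\Pw(b))\to\HH^m(I|b)\mbox{ not onto}\ \Longrightarrow\
\HH^m(I')\to\HH^m(I)\mbox{ not onto}.
\end{equation}

\begin{lem}\label{local}
Assume $\diamondsuit(S_i)$ for all $i<j$. Let $J$ be an ideal of subsets of a
set $b$, with $|b|\leq\aleph_j$ and $\cf J\leq\aleph_j$. If $b\notin J$ and
$[b]^{<\aleph_j}\subseteq J$, then $\HH^j(\Pw(b))\to\HH^j(J)$ is not onto.
\end{lem}

\begin{pf}
For $j=0$ there is an infinite set $y\subseteq b$ which meets every member of
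$J$ in a finite set. A function $b\to H$ with support $y$ defines a $0$-cocycle
on $J$ which does not come from $\HH^0(\Pw(b))=\bigoplus_bH$.

Assume the statement for $j$, and let $J$ and $b$ satisfy the hypotheses for
$j+1$. Choose continuous increasing sequences of directed families
$P_\alpha\subseteq J$ and of sets $b_\alpha\subseteq b$, for
$\alpha<\omega_{j+1}$, all of size at most $\aleph_j$. We arrange that the union
$P$ of the $P_\alpha$ is cofinal in $J$, that $b_\alpha\in P_{\alpha+1}$, and
that $b_{\alpha+1}$ contains a point of $b\setminus a$ for each
$a\in P_\alpha$.

Let $\delta\in S_j$. Then $b_\delta\notin\langle P_\delta\rangle$. Every subset
of $b_\delta$ of size less than $\aleph_j$ lies in some $b_\alpha$ with
$\alpha<\delta$, and so belongs to $\langle P_\delta\rangle$. Thus the
inductive hypothesis applies to $\langle P_\delta\rangle|b_\delta$. By
(\ref{test}) and Lemma \ref{goblot}, condition (2) of Lemma \ref{up} holds with
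$m=j$. Condition (1) holds because $\HH^{j+1}(P_\alpha)=0$. Therefore
$\HH^{j+1}(J)\simeq\HH^{j+1}(P)\neq0$, whereas $\HH^{j+1}(\Pw(b))=0$.
\end{pf}

\begin{lem}\label{big}
Assume $\diamondsuit(S_j)$ for all $j\leq n$. If $J$ is an ideal of subsets of a
set of size $\aleph_n$ and $\cf J>\aleph_n$, then $\HH^{n+1}(J)\neq0$.
\end{lem}

\begin{pf}
The diamonds imply $2^{\aleph_j}=\aleph_{j+1}$ for $j\leq n$. So $J$ is the
union of a continuous increasing sequence $(P_\alpha)_{\alpha<\omega_{n+1}}$ of
directed families of size at most $\aleph_n$, where $P_0$ contains all members
of $J$ of size less than $\aleph_n$. For each $\delta$ there is
$b\in J\setminus\langle P_\delta\rangle$, and Lemma \ref{local} applies to
$\langle P_\delta\rangle|b$. We conclude by (\ref{test}) and Lemma \ref{up}, as
in the preceding proof.
\end{pf}

For cardinals $\tau<\mu$ we denote by $R(\mu,\tau)$ the following weak form of
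Chang's Conjecture: for every family $(a_\alpha)_{\alpha<\mu^+}$ in
$[\mu]^{\leq\tau}$ there is a set $D\subseteq\mu^+$ of size $\tau^+$ with
$|\bigcup_{\alpha\in D}a_\alpha|\leq\tau$.

\begin{prop}\label{nonvan}
Let $\kappa=\aleph_n=\cf\mu<\mu$. Assume GCH, $R(\mu,\kappa)$, and
$\diamondsuit(S_j)$ for all $j\leq n$. Then
$\Lim^{n+2}\A_{\kappa,\lambda}[H]\neq0$ for every $\lambda\geq\mu$ and every
non-zero abelian group $H$.
\end{prop}

\begin{pf}
By Lemma \ref{split} we may take $\lambda=\mu$. Put $I=I_{\kappa,\mu}$. Its
members have at most $\aleph_{n+1}$ subsets, so $\HH^{n+3}(I,-)=0$ by Lemma
\ref{shell}, and the functor $\HH^{n+2}(I,-)$ preserves surjections. Every
non-zero abelian group has a non-zero homomorphism to ${\mathbb Q}/\Z$. We may
therefore assume that $H$ is countable.

Enumerate $[\mu]^{\leq\kappa}$ in order type $\mu^+$, and let $J_\alpha$ be
generated by the first $\alpha$ sets. Then $|J_\alpha|\leq\mu$. Let $S$ be the
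set of $\delta<\mu^+$ of cofinality $\kappa^+$ such that
$\cf(J_\delta|x)>\kappa$ for some $x\in[\mu]^{\leq\kappa}$.

We claim that $S$ is stationary. Let $C$ be a club, and choose
$a_\alpha\in[\mu]^{\leq\kappa}\setminus J_\alpha$ for $\alpha\in C$. After
shrinking $C$ we have $a_\alpha\in J_\beta$ for all $\alpha<\beta$ in $C$. By
$R(\mu,\kappa)$ there is $D\subseteq C$ of order type $\kappa^+$ such that
$x=\bigcup_{\alpha\in D}a_\alpha$ has size at most $\kappa$. Let
$\delta=\sup D\in C$. If $\cf(J_\delta|x)\leq\kappa$, then
$J_\delta|x\subseteq J_\alpha$ for some $\alpha\in D$. This is impossible since
$a_\alpha\in J_\delta|x$. So $\delta\in S$, which proves the claim.

By a theorem of Shelah \cite{S2}, if $\mu$ is uncountable and $2^\mu=\mu^+$,
then diamond holds on every stationary subset of $\mu^+$ which contains no
ordinal of cofinality $\cf\mu$. In particular $\diamondsuit(S)$ holds. We apply
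Lemma \ref{up} with $m=n+1$ to the ideals
$$P_\alpha=\{a\in I:\pi(a)\in J_\alpha\},$$
which have size at most $\mu$. The trace of any ideal on a member of $I$ has
size at most $\aleph_{n+1}$, so its cohomology vanishes in degree $n+2$.
Condition (1) follows by Proposition \ref{transf}. For (2), let $x$ witness
that $\delta\in S$, so that $|x|=\kappa$, and let $b\in I$ be the graph of a
bijection $\kappa\to x$. Then $\pi$ identifies $P_\delta|b$ with $J_\delta|x$,
and Lemma \ref{big} gives $\HH^{n+1}(P_\delta|b)\neq0$. By (\ref{test}), any
$\beta>\delta$ with $b\in P_\beta$ is as required. Hence $\HH^{n+2}(I)\neq0$.
\end{pf}

It remains to arrange the hypotheses of this proposition for all $n$. The next
argument is adapted from Hayut \cite{H}.

\begin{lem}\label{reflect}
Assume GCH. Let $\Omega$ be supercompact, let $\kappa<\Omega$ be regular, and put
$\mu=\Omega^{+\kappa}$. Then $R(\mu,\eta^{+\kappa})$ holds for some cardinal
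$\eta$ with $\kappa<\eta<\Omega$.
\end{lem}

\begin{pf}
Suppose not. For each such $\eta$ choose
$F_\eta:\mu^+\times\eta^{+\kappa}\to\mu$ such that the ranges of the functions
$F_\eta(\alpha,-)$ form a counterexample. Let $e:V\to M$ be elementary with
critical point $\Omega$, where $e(\Omega)>\mu^+$ and $M$ is closed under
$\mu^+$-sequences. In $M$ the function
$G=e(F)_\Omega:e(\mu^+)\times\mu\to e(\mu)$ gives a counterexample to
$R(e(\mu),\mu)$. The set $D=e[\mu^+]$ belongs to $M$ and has size $\mu^+$. By the
closure of $M$, we get a contradiction once we show that $Y=G[D\times\mu]$ has
size at most $\mu$ in $V$.

Let $y=G(e(\alpha),\xi)\in Y$. Since $\kappa<\Omega$, we have $y<e(\rho)$ for
some $\rho=\Omega^{+(i+1)}$ with $i<\kappa$. Define
$h:\Omega\times\Omega\to\rho$ by $h(\eta,\zeta)=F_\eta(\alpha,\zeta)$ when this
is defined and less than $\rho$, and $h(\eta,\zeta)=0$ otherwise. Then
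$y=e(h)(\Omega,\xi)$. By GCH there are only $\mu$ such functions $h$, and there
are $\mu$ values of $\xi$. Thus $|Y|\leq\mu$.
\end{pf}

\begin{thm}\label{model}
If the existence of a supercompact cardinal is consistent, then so is GCH
together with the following statement: there is a cardinal $\lambda$ such that
$$\Lim^{n+2}\A_{\aleph_n,\lambda}[H]\neq0$$
for every $n\geq0$ and every non-zero abelian group $H$.
\end{thm}

\begin{pf}
We may assume that GCH holds and that $\Omega$ is supercompact. Put
$\kappa_0=\omega$. Given $\kappa_n$, put $\mu_n=\Omega^{+\kappa_n}$ and use Lemma
\ref{reflect} to choose $\tau_n$ with
$\cf\tau_n=\kappa_n<\tau_n<\Omega$ and $R(\mu_n,\tau_n)$. Then put
$\kappa_{n+1}=\tau_n^+$. Let $G$ be generic for the full support product
$${\mathbb P}=\prod_{n<\omega}\Col(\kappa_n,\tau_n).$$
For each $n$ we have ${\mathbb P}={\mathbb L}_n\times{\mathbb U}_n$, where
${\mathbb L}_n$ is the product of the first $n+1$ factors. Here
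$|{\mathbb L}_n|=\tau_n$, and ${\mathbb U}_n$ is closed under decreasing
sequences of length less than $\kappa_{n+1}$. The usual product analysis
\cite[Chapter 15]{J} shows that $V[G]$ satisfies GCH and that $\kappa_n$ becomes
$\aleph_n$. Since $|{\mathbb P}|<\Omega$, the cardinals $\mu_n$ and $\mu_n^+$ are
preserved, and $\cf\mu_n=\aleph_n$ in $V[G]$.

Let $S$ be the set of ordinals below $\kappa_{n+1}$ which have cofinality
$\kappa_n$ in $V$. The forcing ${\mathbb U}_n$ keeps $S$ stationary, and it is
equivalent to its product with the forcing that adds a Cohen subset of
$\kappa_{n+1}$. Hence it forces $\diamondsuit(S)$. This is preserved by
${\mathbb L}_n$, which has size less than $\kappa_{n+1}$. So
$\diamondsuit(S_n)$ holds in $V[G]$.

Finally we check $R(\mu_n,\aleph_n)$ in $V[G]$. Let
$(a_\alpha)_{\alpha<\mu_n^+}$ be a family of subsets of $\mu_n$ of size at most
$\kappa_n$, and fix a name for it. As $|{\mathbb L}_n|=\tau_n$, each $a_\alpha$
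is covered by a subset of $\mu_n$ of size at most $\tau_n$ in the extension by
${\mathbb U}_n$. By closure, this set belongs to $V$ and has size at most
$\tau_n$ there. For $p\in{\mathbb P}$ let $Z_p\in V$ be the set of $\alpha$ for
which there is $a'_\alpha\in([\mu_n]^{\leq\tau_n})^V$ with
$p\Vdash\dot a_\alpha\subseteq a'_\alpha$. The sets $Z_p$ with $p\in G$ cover
$\mu_n^+$, so one of them has size $\mu_n^+$. For this $p$ choose the family
$(a'_\alpha)_{\alpha\in Z_p}$ in $V$ and apply $R(\mu_n,\tau_n)$ to it. We get
$D\subseteq Z_p$ of size $\kappa_{n+1}$ such that
$\bigcup_{\alpha\in D}a_\alpha$ is covered by a set of size $\tau_n$ in $V$, and
this set has size $\aleph_n$ in $V[G]$.

The theorem now follows from Proposition \ref{nonvan}, with
$\lambda=\sup_n\mu_n$.
\end{pf}

\begin{rem} \rm
By Corollary \ref{main}(c), any failure of (\ref{conj}) implies that $0^\#$
exists, so Theorem \ref{model} needs some large cardinal hypothesis. Together,
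the two results show that the conjecture of \cite{B}, taken for all $n$ and
$m$, is independent of ZFC + GCH relative to a supercompact cardinal.
\end{rem}

\end{document}
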